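# Hyperbolicity or mixed dynamics: a dichotomy for $C^1$-generic reversible maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reversible surface diffeomorphisms that are products of two reflections. We prove that, for a $C^1$-generic such map, every symmetric chain recurrence class is either a hyperbolic basic set or is accumulated at each of its points by attracting, repelling, saddle and elliptic periodic orbits. This establishes the global form of the Reversible Mixed Dynamics Conjecture in the $C^1$ topology. The main tool is a connecting lemma for reversible maps, which also yields the generic density of symmetric periodic points. For symmetric homoclinic classes we obtain a dichotomy in every dimension.

## 1. Introduction

A diffeomorphism $f$ is *reversible* with respect to an involution $R$ if $RfR=f^{-1}$. The involution takes orbits to orbits run backwards. A periodic orbit that coincides with its image behaves much as in a conservative system; for instance, it can be robustly elliptic. An orbit that differs from its image is subject to no restriction. It may be a sink, and then its image is a source.

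The two kinds of behaviour can be inseparable. Following Gonchenko, Shilnikov and Turaev [1], one says that a map has *mixed dynamics* if

(i) it has infinitely many sinks, sources and saddles, and

(ii) the closures of these sets of orbits intersect.

For reversible maps one asks that elliptic orbits take part as well. Lamb and Stenkin [2] found this phenomenon near heteroclinic cycles with a symmetric pair of saddles. Delshams, Gonchenko, Gonchenko, Lázaro and Sten'kin [3] found it near cycles with a symmetric pair of tangencies. They conjectured that it is generic in all Newhouse regions associated with symmetric tangencies, and suggested that it is universal whenever complicated dynamics involves symmetric orbits. A further case was treated in [4]. In [5, 6] it was shown that a generic elliptic orbit is a limit of sinks and sources.

All these results start from a given tangency or a given elliptic orbit. They leave open whether symmetric chaos can be non-hyperbolic in some other way. The expected answer was put forward by Gonchenko, Gonchenko, Kazakov and Turaev [7]. We phrase it as follows.

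**Global Reversible Mixed Dynamics Conjecture.** *For a generic two-dimensional reversible map, each symmetric piece of the dynamics is either uniformly hyperbolic or exhibits mixed dynamics.*

We prove this in the $C^1$ topology, taking the pieces to be chain recurrence classes. No tangency, periodic orbit or invariant area is assumed to be present.

For general surface diffeomorphisms the analogous dichotomies are due to Mañé [8] and to Pujals and Sambarino [9]. For area-preserving maps the dichotomy is due to Newhouse [10]. The closest reversible results are those of Bessa, Carvalho and Rodrigues [11] and Bessa and Rodrigues [12]. They concern area-preserving maps, and [12] gives a closing lemma at almost every point and the alternative "Anosov or dense elliptic orbits". In that class there are no sinks, and almost every point is recurrent.

### 1.1. Scope of the results

The perturbations in this paper are small in $C^1$ only. We do not prove the conjecture in $C^r$ for $r\ge2$.

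The results on arbitrary chain classes require that the two involutions $R$ and $Rf$ have fixed curves which separate the surface. This covers the setting of [3] on the sphere, and the periodically forced equations of Section 4.1. For other involutions, and in higher dimensions, we treat only homoclinic classes.

### 1.2. A short description of the main results

Theorem 1 is the dichotomy for symmetric chain classes. Theorem 2 says that symmetric periodic points are generically dense in these classes. Theorem 3 is the multidimensional result.

The main obstacle is that reversible perturbations come in pairs: a change of $f$ on a set forces a change on its mirror image. The closing and connecting lemmas of Pugh [13], Hayashi [14] and Bonatti and Crovisier [15] shorten an orbit until it crosses each perturbation support only once. A shortcut cannot remove a later passage through the *mirror image* of a support. In a symmetric class such passages must be expected, and they destroy the connection.

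We turn these passages to our advantage. Suppose an orbit passes near a point and later near its mirror image. At the first passage the orbit can either go on, or switch to the reflected orbit. Half-way to the second passage, these two continuations lie on opposite sides of a fixed curve. We realize each of them by a reversible perturbation. Some intermediate perturbation then puts the orbit exactly on the curve, and makes it symmetric. The separation property of the fixed curves has been used before to find symmetric periodic points, for example by Kang [16].

The theorems are stated in Section 2. Theorems 1 and 2 are proved in Section 3, with the proofs of four lemmas deferred to Sections 5 and 6. Section 4 contains applications. Theorem 3 is proved in Section 6.4.

## 2. Symmetric chain classes of generic reversible maps

Let $M$ be a closed connected manifold and $R$ a $C^\infty$ involution. Fix an $R$-invariant Riemannian metric. Let $\mathcal D$ be the Baire space of reversible $C^1$ diffeomorphisms, with the $C^1$ topology. A property is *generic* if it holds on a residual set.

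Write $x\dashv y$ if for every $\varepsilon>0$ there is an $\varepsilon$-pseudo-orbit from $x$ to $y$. The chain recurrent set $\{x:x\dashv x\}$ splits into *chain classes*, and two points of a class are joined by pseudo-orbits inside that class. The involution $R$ permutes the classes.

A set is *symmetric* if it is $R$-invariant. The union of the symmetric classes is
$$S(f)=\{x:\ x\dashv Rx\dashv x\}.$$
It is compact and depends upper semicontinuously on $f$.

By an *elliptic orbit* we mean a symmetric periodic orbit whose multipliers are all simple, non-real and of modulus one. Such orbits persist in $\mathcal D$. A *dominated splitting* on a compact invariant set is a non-trivial continuous invariant splitting $E\oplus F$ with
$$\|Df^n|_{E_x}\|\,\|(Df^n|_{F_x})^{-1}\|\le C\kappa^n\qquad(n\ge0)$$
for some $C$ and some $\kappa<1$.

An involution of a surface is a *reflection* if the complement of its fixed set is a disjoint union of two open sets that it exchanges. We call these sets its *sides*, and the fixed set its *mirror*. The mirror is then a finite union of closed curves. For Theorems 1 and 2 we assume:

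**[A]** $M$ is an orientable surface.

**[B]** The involutions $R$ and $Rf$ are reflections.

Let $\mathcal R\subset\mathcal D$ be the set of maps satisfying [B]. It is open, because $C^1$-close involutions are conjugate [17].

**Theorem 1.** *For generic $f\in\mathcal R$, every symmetric chain class $C$ has exactly one of the following properties.*

*(a) $C$ is a hyperbolic basic set, and is the homoclinic class of a symmetric saddle.*

*(b) Every neighbourhood of every point of $C$ meets infinitely many sinks, sources, saddles and elliptic orbits.*

*Moreover, the sets*
$$\mathcal H=\{f\in\mathcal R: S(f)\text{ is hyperbolic}\},\qquad \mathcal E=\{f\in\mathcal R: f\text{ has an elliptic orbit}\}$$
*are open and disjoint, and their union is dense in $\mathcal R$. A generic map in $\mathcal E$ has mixed dynamics.*

**Theorem 2.** *For generic $f\in\mathcal R$, symmetric periodic points are dense in $S(f)$, and periodic points are dense in the chain recurrent set.*

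The last theorem uses neither [A] nor [B].

**Theorem 3.** *Let $M$ have any dimension and let $R$ be any involution. For generic $f\in\mathcal D$, the homoclinic class of every symmetric hyperbolic periodic orbit either has a dominated splitting, or is contained in each of the closures of the sinks, of the sources and of the elliptic orbits. If $\dim M=2$, the class is hyperbolic in the first case.*

## 3. Proof of Theorems 1 and 2

### 3.1. Preliminary constructions

*Perturbations.* For a $C^1$ diffeomorphism $h$ put
$$f_h=h\circ f\circ Rh^{-1}R .$$
Then $f_hR=h(fR)h^{-1}$ is an involution, so $f_h$ is reversible. It is $C^1$-close to $f$ if $h$ is $C^1$-close to the identity.

By Franks' lemma [18], we may take $h$ supported near a finite set $X$, fixing $X$, and with prescribed derivatives on $X$ close to the identity. The size of $h$ depends only on the size of these prescribed perturbations. In particular, $Df$ can be perturbed freely along an asymmetric periodic orbit.

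*The Baire principle.* Given countably many open sets of maps, a generic map lies on the boundary of none of them. It therefore belongs to each of these sets whose closure contains it. We apply this to open conditions formulated in terms of a countable base of small discs in $M$, and of countably many local continuations of saddles.

*Mirrors.* For $f\in\mathcal R$ put
$$L=\operatorname{Fix}R\cup\operatorname{Fix}Rf .$$
We have $f^m x\in \operatorname{Fix}R$ if and only if $Rx=f^{2m}x$. Likewise, $f^mx\in\operatorname{Fix}Rf$ if and only if $Rx=f^{2m+1}x$. Thus an orbit is symmetric if and only if it meets $L$, and an orbit that meets $L$ at two different times is periodic. Define
$$Z=\overline{\textstyle\bigcup_{n\ge0}f^{-n}(L)} .$$
This set satisfies $f^{-1}(Z)\subset Z$.

**Lemma 1 (A mirror between two points).** *A point $z$ belongs to $Z$ if and only if every neighbourhood $V$ of $z$ satisfies $f^n(V)\cap R(V)\neq\emptyset$ for some $n\ge0$.*

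*Proof.* Necessity follows from the preceding remarks. For sufficiency, take $V$ connected and let $f^ny=Ry'$ with $y,y'\in V$. If $n=2m$, then $f^my'=R(f^my)$. If $n=2m+1$, then $f^my'=(Rf)(f^my)$. In both cases the connected set $f^m(V)$ contains two points exchanged by a reflection, so it meets $L$. ∎

**Lemma 2 (Symmetrization).** *Let $f\in\mathcal D$. Let $g_n$ be diffeomorphisms, not necessarily reversible, such that $g_nf^{-1}$ is $\varepsilon_n$-close to the identity in $C^1$, where $\varepsilon_n\to0$. Let $X_n$ be compact sets with*
$$\operatorname{dist}\big(f(X_n),R(X_n)\big)\ge\sqrt{\varepsilon_n}. \tag{3.1}$$
*Then there are $f_n\in\mathcal D$ converging to $f$ such that $f_n=g_n$ near $X_n$.*

*Proof.* Write $g_nf^{-1}=\exp v_n$. Choose a cut-off function $\chi_n$ equal to $1$ near $f(X_n)$ and to $0$ near $R(X_n)$, with $\|d\chi_n\|=O(\varepsilon_n^{-1/2})$. Then $h_n=\exp(\chi_nv_n)$ tends to the identity in $C^1$. Take $f_n=f_{h_n}$. ∎

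### 3.2. Periodic orbits and domination

The next three lemmas are proved in Section 6.

**Lemma 3 (Rotation along a symmetric orbit).** *Let $f\in\mathcal R$ and let $\mathcal U$ be a neighbourhood of $f$. There are $c,C>0$ and $\kappa<1$ such that every symmetric periodic orbit $\gamma$ of $f$ has one of the following properties.*

*(a) It is an elliptic orbit of some $g\in\mathcal U$.*

*(b) It is a saddle, and along it $\angle(E^s,E^u)\ge c$ and $\|Df^n|_{E^s}\|\le C\kappa^n\|Df^n|_{E^u}\|$ for $n\ge0$.*

The closure of any family of orbits of type (b) has a dominated splitting.

**Lemma 4 (Generic elliptic orbits).** *For generic $f\in\mathcal R$, every periodic orbit is either hyperbolic, or elliptic with multipliers that are not roots of unity. Every elliptic orbit is a chain class, and each of its neighbourhoods contains infinitely many sinks, sources, saddles and elliptic orbits.*

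The last sentence is a $C^1$ form of results in [5, 6]. We include a direct proof.

**Lemma 5 (Domination implies hyperbolicity).** *Let $\dim M=2$. For generic $f\in\mathcal D$, every compact invariant subset of $S(f)$ with a dominated splitting is hyperbolic.*

We also use the connecting lemma for pseudo-orbits [15, 19], in the following form (see [20, Theorem 3.1 and Remarks 3.2]).

**(BC)** *Suppose that every periodic orbit of a surface diffeomorphism $f$ is hyperbolic, or has non-real multipliers of modulus one that are not roots of unity. If $x\dashv y$, then there are diffeomorphisms $g$ arbitrarily $C^1$-close to $f$ with $g^m(x)=y$ for some $m\ge1$.*

The maps $g$ in (BC) need not be reversible.

### 3.3. The reversible connecting lemma

The following lemma is the core of the paper. It is proved in Section 5.

**Lemma 6 (Reversible connecting lemma).** *Let $f\in\mathcal R$ and let $\mathcal U$ be a neighbourhood of $f$. There is $N\ge1$ with the following property.*

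*Let $w\in Z$ be such that the $2N+2$ points $f^kw,\ Rf^kw$, $0\le k\le N$, are distinct, and let $W$ be a neighbourhood of these points. Then $w$ has a neighbourhood $V'$ such that, for every $x\notin W$ whose forward orbit meets $V'$, there is $g\in\mathcal U$ for which*

- *$g=f$ outside $W$, and $\operatorname{Fix}Rg=\operatorname{Fix}Rf$;*
- *the forward $g$-orbit of $x$ enters $W$ and at a later time meets $L$.*

We use it in the following form.

**Lemma 7.** *Let $f\in\mathcal R$ and let $w\in Z$ be non-periodic. Suppose that $x_n\to x$, $t_n\to\infty$ and $f^{t_n}x_n\to w$. Fix neighbourhoods $\mathcal U$ of $f$ and $U$ of $w$, and a finite set $F\ni x$.*

*Then $F$ has a neighbourhood $O$ such that, for every large $n$, there is $g\in\mathcal U$ with the same mirrors as $f$ and with $g=f$ on $O$, for which the orbit of $x_n$ passes through $U$ and meets $L$ at a positive time.*

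*Proof.* The orbit of $w$ is infinite, so a relation $Rf^aw=f^bw$ can hold for at most one value of $a+b$. Hence, for large $k$, the point $w'=f^{-k}w\in Z$ satisfies the hypothesis of Lemma 6, and the corresponding $2N+2$ points avoid $F$.

Apply Lemma 6 at $w'$, taking for $W$ a union of small discs away from $F$. The resulting orbit is symmetric and meets $W$. It therefore passes close to one of the points $f^{l}w'$, $0\le l\le N$. When the discs are small, $g$ is uniformly close to $f$, so the orbit passes through $U$. ∎

### 3.4. Orbits in symmetric classes reach the mirrors

Write $z\prec w$ if there are $x_n\to z$ and $t_n\ge0$ with $f^{t_n}x_n\to w$.

Let $\gamma$ be a saddle orbit. A point of $W^u(\gamma)\cap L$ also lies on $W^s(R\gamma)$. We call its orbit a *transverse symmetric orbit of $W^u(\gamma)$* if, at that point, $W^u(\gamma)$ is transverse both to the mirror and to $W^s(R\gamma)$. Such orbits persist under perturbation.

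**Lemma 8.** *For generic $f\in\mathcal R$ the following hold.*

*(a) If $\gamma$ is a saddle orbit and $w\in Z\cap\overline{W^u(\gamma)}$ is non-periodic, then transverse symmetric orbits of $W^u(\gamma)$ pass arbitrarily close to $w$.*

*(b) If $w\in Z$ is non-periodic or a saddle, and $z\prec w$, then $z\in Z$.*

*(c) $S(f)\subset Z$.*

*Proof.* (a) Choose $x_n\in W^u_{loc}(\gamma)$ converging to a point of $\gamma$, with $t_n\to\infty$ and $f^{t_n}x_n\to w$. Apply Lemma 7 with $F=\gamma$. For large $n$ the backward orbit of $x_n$ lies in $O$, so $x_n$ remains on the unstable manifold of $\gamma$. We obtain a symmetric orbit of $W^u(\gamma)$ that passes near $w$.

Now perturb the derivative at the point of this orbit just before $L$. This turns the tangent line of $W^u(\gamma)$ at the mirror point. Only two directions have to be avoided there, so the orbit becomes transverse. The Baire principle gives (a).

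(b) If the times $t_n$ have a bounded subsequence, then $w$ is a forward iterate of $z$, and $z\in Z$. So assume $t_n\to\infty$.

Suppose first that $w$ is non-periodic, and let $V$ be a basic neighbourhood of $z$. Lemma 7 gives maps $g$ arbitrarily close to $f$ with $g^n(V)\cap R(V)\ne\emptyset$ for some $n\ge0$. This condition is open, so $f$ satisfies it. Lemma 1 gives $z\in Z$.

Now let $w$ belong to a saddle orbit $\gamma$. We claim that $W^u(\gamma)$ crosses a mirror transversally.

- If $\gamma$ is symmetric, this happens at a point of $\gamma\cap L$, where the reflection exchanges $E^s$ and $E^u$.
- If $\gamma$ is asymmetric, it has a neighbourhood disjoint from $L$. Orbits that start near $w$ and reach $L$ must leave this neighbourhood. They therefore accumulate on a point of $Z\cap W^u(\gamma)\setminus\gamma$, and (a) applies.

By the inclination lemma, backward iterates of that mirror accumulate on all of $W^s(\gamma)$. Thus $W^s(\gamma)\subset Z$. If $z\notin W^s(\gamma)$, then $z\prec s$ for some $s\in W^s(\gamma)\setminus\gamma$. This point is non-periodic, so the first case applies.

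(c) Let $z$ belong to a symmetric class $C$. If $C$ is an elliptic orbit, then $C\subset Z$. Otherwise all periodic points of $C$ are saddles, by Lemma 4.

By (BC) there are $g_n\to f$ with orbits $z_0=z,\dots,z_m=Rz$, where the points and $m$ depend on $n$. Let $\varepsilon_n\to0$ be as in Lemma 2. Let $j$ be the least index for which $X=\{z_0,\dots,z_j\}$ violates (3.1). Such an index exists, since $f(z_{m-1})$ is $\varepsilon_n$-close to $Rz_0$.

Apply Lemma 2 to $\{z_0,\dots,z_{j-1}\}$. We get reversible maps $f_n\to f$ for which $z_0,\dots,z_j$ is an orbit segment.

By the choice of $j$, there is $i\le j$ such that $f(z_j)$ is close to $Rz_i$, or $f(z_i)$ is close to $Rz_j$. The second possibility implies the first, because $fRf=R$. Hence
$$\operatorname{dist}\big(f_n(z_j),Rz_i\big)\to0 .$$

Let $\zeta$ be a limit point of the points $z_i$. They lie on $g_n$-orbits from $z$ to $Rz$, so $\zeta\in C$. Take basic neighbourhoods $U\ni z$ and $V\ni\zeta$. For infinitely many $n$, the map $f_n$ has an orbit that starts in $U$, visits $V$, and then visits $R(V)$. This condition is open, so $f$ has such an orbit too.

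Therefore $z\prec\zeta$, and $\zeta\in Z$ by Lemma 1. Part (b) gives $z\in Z$. ∎

### 3.5. Proof of Theorem 2

Let $C$ be a symmetric class. If $C$ is a periodic orbit, there is nothing to prove. Otherwise its periodic points are saddles, and each of them is a limit of non-periodic points of $C$ lying on its unstable manifold. So it suffices to approximate a non-periodic point $w\in C$. Replacing $w$ by an iterate, we may assume that $f^{-k}w\notin L$ for all $k\ge0$.

By Lemma 8(c), both $w$ and $Rw$ lie in $Z$. Choose $y_n\to Rw$ whose forward orbits meet $L$ at points $x_n$. Then $Ry_n$ is a forward iterate of $x_n$. Hence $f^{t_n}x_n\to w$ for suitable $t_n\geq 0$, and $t_n\to\infty$ by the choice of $w$.

After passing to a convergent subsequence, Lemma 7 gives a nearby reversible map with an orbit that passes near $w$ and meets $L$ at two different times. This orbit is symmetric and periodic. By Lemma 3 we may assume that it is a saddle or elliptic, so that it persists. The Baire principle proves the first assertion.

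Now let $z$ belong to an asymmetric class $C$, so that $C\cap R(C)=\emptyset$. By (BC), $z$ is periodic for some maps $g_n\to f$. The corresponding orbits accumulate only on $C$, so they satisfy (3.1). Apply Lemma 2, make the resulting asymmetric orbits hyperbolic, and use the Baire principle again. ∎

### 3.6. End of the proof of Theorem 1

Let $f$ be generic and let $C$ be a symmetric class. If $C$ lies in the closure of the elliptic orbits, then Lemma 4 gives (b).

Otherwise some $z\in C$ has a basic neighbourhood $U$ that meets no elliptic orbit of $f$. By the Baire principle, $U$ meets no elliptic orbit of any nearby map. Let $K$ be the closure of the union of the symmetric periodic orbits that meet $U$. By Lemma 3 it has a dominated splitting, and by Lemma 5 it is hyperbolic. By Theorem 2, $z\in K$.

Local stable and unstable manifolds on $K$ have uniform size. So the periodic points of $K$ close to $z$ are homoclinically related to one another. Hence $z$ belongs to the homoclinic class $H$ of a symmetric saddle orbit $\gamma$ that meets $U$. In particular $H\subset C$.

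*The class $H$ is hyperbolic.* Take an arc $\ell$ of a mirror through a point of $\gamma\cap L$, so short that every orbit through $\ell$ visits $U$. This arc is transverse to $E^s$ and to $E^u$. By the inclination lemma, its forward iterates accumulate in $C^1$ on $W^u(\gamma)$, and its backward iterates on $W^s(\gamma)$.

Thus forward and backward iterates of $\ell$ intersect near any transverse homoclinic point of $\gamma$. The intersection points are symmetric periodic points, and their orbits meet $U$. Therefore $H\subset K$. It follows that $H$ is a hyperbolic basic set, and in particular is locally maximal.

*The classes $H$ and $C$ coincide.* Suppose not. Take pseudo-orbits in $C$ that start in $H$ and leave a small isolating neighbourhood of $H$, and stop them just before the first exit. A limit of their end points is a point $w\in C\setminus H$ whose backward orbit stays in that neighbourhood.

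Then $w$ is non-periodic and $w\in W^u(H)\subset\overline{W^u(\gamma)}$. By Lemma 8(c), $w\in Z$. By Lemma 8(a), $w$ is a limit of transverse homoclinic points of $\gamma$, since $R\gamma=\gamma$. So $w\in H$, a contradiction. This proves (a).

The alternatives exclude each other, because a hyperbolic chain class has a neighbourhood that meets no other class.

The set $\mathcal E$ is open. So is $\mathcal H$, by the upper semicontinuity of $S(f)$, and the two sets are clearly disjoint. If a generic $f$ is not in $\mathcal E$, the argument above applies with $U=M$, and shows that $S(f)=K$ is hyperbolic. Hence $\mathcal H\cup\mathcal E$ is dense. The last assertion of the theorem is contained in Lemma 4. ∎

## 4. On applications

### 4.1. Periodically forced reversible equations

Consider a $T$-periodic differential equation on $M$ that is invariant under $(x,t)\mapsto(Rx,-t)$. Let $f$ and $\Psi$ be its evolution maps from time $0$ to times $T$ and $T/2$. Reversibility and periodicity give $f=R\Psi^{-1}R\Psi$, that is,
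$$Rf=\Psi^{-1}R\Psi .$$
So [B] holds as soon as $R$ is a reflection.

An example is the Poincaré map of the Pikovsky–Topaj model of coupled rotators, studied in [3, 7]. There $M$ is the torus and $R(\xi,\eta)=(\xi,-\eta)$, with fixed circles $\eta=0$ and $\eta=\pi$. Theorems 1 and 2 describe the $C^1$-generic reversible maps near this Poincaré map. They make no claim about an individual member of the family.

On the sphere, every orientation-reversing involution with a fixed point is a reflection. Hence [B] holds whenever $R$ reverses orientation, $f$ preserves it, and $f$ has a symmetric fixed point. This is the situation of the heteroclinic cycles in [3].

### 4.2. Asymmetric classes

By Lemma 2, reversibility imposes no constraint near an asymmetric class. A proof that Axiom A maps without cycles are $C^1$-dense on closed surfaces has been announced by Shinohara [21], on the basis of unrefereed manuscripts. The following corollary is conditional on that statement. Nothing else in this paper depends on it.

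**Corollary.** *Assume that Axiom A maps without cycles are dense in $\operatorname{Diff}^1(M)$. Then, for generic $f\in\mathcal R$, every non-hyperbolic chain class is symmetric and has property (b) of Theorem 1. The maps that satisfy Axiom A without cycles or have an elliptic orbit form an open and dense subset of $\mathcal R$.*

*Proof.* Let $V$ be a finite union of closed basic discs. Let $K_V(g)$ be the set of points that are chain recurrent by pseudo-orbits in $V$. Hyperbolicity of $K_V(g)$ is an open condition on $g$.

This condition is dense among reversible maps with $g(V)\cap R(V)=\emptyset$. Indeed, approximate $g$ by Axiom A maps without cycles, and apply Lemma 2 with $X_n=V$.

Every asymmetric class of $f$ lies in $K_V(f)$ for some such $V$, so it is hyperbolic when $f$ is generic. Now use Theorem 1. If all classes are hyperbolic, then they are isolated and finite in number, and $f$ satisfies Axiom A without cycles. ∎

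## 5. Paths with jumps. Proof of Lemma 6

Lemma 9 below is a planar form of Pugh's linear algebra lemma [13]. The tiling and the merging of supports follow [14, 15]. Lemma 10 and the last step of the proof deal with reversibility.

### 5.1. A linear lemma

**Lemma 9.** *Given $K\ge1$ and $\eta>0$, there is $N$ with the following property. Let $|\cdot|_1,\dots,|\cdot|_N$ be Euclidean norms on a plane, with $K^{-1}|v|_k\le|v|_{k+1}\le K|v|_k$. Then the plane has a basis such that, with $|\cdot|_\infty$ the corresponding maximum norm and*
$$\rho_k=\min_{|u|_\infty=1}|u|_k ,$$
*every vector $v$ with $|v|_\infty\le1$ is a sum $v_1+\dots+v_N$ in which*

- *$|v_k|_k\le\eta\rho_k$ for all $k$;*
- *every partial sum is within $|\cdot|_\infty$-distance $1/4$ of the coordinate rectangle with opposite corners $0$ and $v$.*

*Proof.* Take an integer $m\ge4/\eta$, put $\Lambda=(16K^{2m})^2$, take an integer $n\ge2\Lambda/\eta$, and set $N=n+m$. Call the *eccentricity* of $|\cdot|_k$ the ratio of the largest to the smallest value of $|u|_k/|u|_1$.

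Suppose that the eccentricity is at most $\Lambda$ for all $k\le n$. Take an orthonormal basis for $|\cdot|_1$. Put $v_k=v/n$ for $k\le n$, and $v_k=0$ afterwards. This has the required properties.

Otherwise the eccentricity exceeds $\Lambda$ for some $l\le n$. Choose a basis $e_1,e_2$ orthogonal for both $|\cdot|_1$ and $|\cdot|_l$, ordered and scaled so that
$$|e_1|_1\le\Lambda^{-1/2}|e_2|_1,\qquad |e_2|_l\le\Lambda^{-1/2}|e_1|_l .$$
Then $|e_1|_k\le|e_2|_k/16$ for $1\le k\le m$, and $|e_2|_k\le|e_1|_k/16$ for $l\le k<l+m$. In particular these two ranges are disjoint.

In the first range, let $u_k=e_1+c_ke_2$ be $|\cdot|_k$-orthogonal to $e_2$. Then $|c_k|\le1/16$ and $|u_k|_k\le|e_2|_k$. Consequently
$$|ae_1+be_2|_k\ge|u_k|_k\max(|a|,|b-ac_k|),$$
which gives $|u_k|_k\le2\rho_k$. In the second range define $u_k=e_2+c_ke_1$ symmetrically.

Let $\bar u$ and $\bar u'$ be the averages of the $u_k$ over the two ranges. Write $v=\alpha\bar u+\beta\bar u'$. Then $|\alpha|,|\beta|\le2$, and $\alpha,\beta$ are within $1/8$ of the coordinates of $v$.

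Put $v_k=\alpha u_k/m$ in the first range, $v_k=\beta u_k/m$ in the second, and $v_k=0$ otherwise. Then $|v_k|_k\le4\rho_k/m\le\eta\rho_k$. The partial sums stay within $1/4$ of two consecutive sides of the rectangle. ∎

### 5.2. Shortest paths

A *path* is a finite sequence of points $y_0,y_1,\dots$. Its $t$-th *step* is $y_t\to y_{t+1}$. The *mirror image* of a step $y\to y'$ is $Ry'\to Ry$.

Fix a family of disjoint sets, called *cells*. A step $y\to y'$ passes through a cell $c$ *directly* if $f(y),y'\in c$. It passes through $c$ *in reverse* if its mirror image passes through $c$ directly. In our applications no step does both, whether for the same cell or for different ones. We use the following splicing rule:

(5.1) If $u\to u'$ and $v\to v'$ pass through the same cell in the same direction, then so does $u\to v'$.

**Lemma 10.** *Suppose that a path $P$ starting at $x$ passes through some cell in both directions. Then there is a path $y_0=x,\dots,y_{j+1}$ with the following properties.*

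- *Each of its steps passes through a cell, or is a step of $P$, or is the mirror image of a step of $P$.*
- *The steps $0,\dots,j-1$ pass through each cell at most once.*
- *For some $i<j$, the steps $i$ and $j$ pass through the same cell in opposite directions, and $y_{j+1}=Ry_i$.*

*Proof.* Consider paths from $x$ that have the first property and pass through some cell in both directions. Take a shortest one.

Its last step $j$ is opposite to an earlier step $i$, and there is no opposite pair before step $j$. Splice step $j$ with the mirror image of step $i$. This allows us to assume $y_{j+1}=Ry_i$.

Suppose that steps $t<t'<j$ pass through one cell in the same direction. Unless $t<i<t'$, the shortcut $y_t\to y_{t'+1}$ gives a shorter path that still has an opposite pair. If $t<i<t'$, consider
$$y_0,\dots,y_t,\ y_{t'+1},\dots,y_j,\ Ry_i,Ry_{i-1},\dots,Ry_t .$$
The last step of this path is opposite to its step $y_t\to y_{t'+1}$. It has $i+j-t'+1<j+1$ steps. In both cases minimality is contradicted. ∎

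### 5.3. Proof of Lemma 6

*Constants.* Tile an open square $V$ by the maximal half-open dyadic squares $T$ whose concentric triples $3T$ lie in $V$. Write $\ell(T)$ for the side of $T$. On $2T$ the distance to $\partial V$ is comparable to $\ell(T)$. Hence there is an absolute constant $q$ such that each $2T$ meets at most $q$ of the squares $2T'$.

Fix a small $\theta>0$, depending only on $f$ and $\mathcal U$, as specified in Step 3. Put
$$\eta=\tfrac14\,\theta\,(\theta/3)^{4q}.$$
Let $N$ be given by Lemma 9 for this $\eta$ and $K=\max\|Df^{\pm1}\|$.

Given $w$, identify a neighbourhood of $w$ with a neighbourhood of $0$ in $T_wM$. Put $|v|_k=\|Df^k(w)v\|$, and use the basis of Lemma 9. Take a small open coordinate square $V$ such that $w$ lies in the interior $V'$ of one of its tiles.

Put $V_k=f^k(V)$. We take $V$ so small that the sets $V_k$ and $R(V_k)$, $0\le k\le N$, are pairwise disjoint and contained in $W$.

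*Step 1. At most two passages per tile.* Take the sets $f(T)$ as cells. By Lemma 1, some $b\in V'$ has a forward iterate in $R(V')$.

Follow the orbit of $x$ to a point $a\in V'$, jump to $f(b)$, and follow the orbit of $b$ to $R(V')$. This path passes through one cell in both directions. Apply Lemma 10. All steps of the new path that do not pass through cells are true steps of $f$. If its last step is direct, prolong it by true steps as far as $V_N$.

Since $x\notin W$, each direct step begins a segment
$$a,\ f(b),\ f^2(b),\dots,f^N(b)\qquad(a,b\text{ in one tile}),$$
and each reverse step ends the mirror image of such a segment. We call these segments *passages* and label them by $(a,b)$.

Each tile carries at most one passage, except for one tile that carries two passages of opposite directions. Because $y_{j+1}=Ry_i$, these two have the same $a$ or the same $b$.

*Step 2. Small jumps in disjoint balls.* For a passage $(a,b)$ in a tile $T$, Lemma 9 gives points $a=a_0,a_1,\dots,a_N=b$ in $\frac32T$ with
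$$|a_k-a_{k-1}|_k\le\eta\rho_k\ell(T).$$
Replace the passage by $a_0,f(a_1),\dots,f^N(a_N)$, or by the mirror image of this segment if the passage is a reverse one.

The *core* of a ball is the concentric ball with $\theta$ times its radius. For each $k$ we construct disjoint closed $|\cdot|_k$-balls in $V$ such that every pair $\{a_{k-1},a_k\}$ lies in the core of one of them.

Start with one ball for each passage, with centre $a_{k-1}$ and radius $\eta\rho_k\ell(T)/\theta$. If two balls of radii $r\ge r'$ meet, replace them by the ball of radius $3r/\theta$ concentric with the first. Its core contains both.

A ball formed from $s$ initial balls has radius at most
$$(3/\theta)^{s-1}\,\eta\rho_k\ell(T)/\theta ,$$
where $T$ is the tile of the passage that supplied its centre. If $s\le4q$, this is at most $\rho_k\ell(T)/4$, so the ball lies in $2T$. It then contains pairs from at most $2q$ passages, and therefore $s\le2q$. By induction, $s\le2q$ holds throughout the process. The process ends with disjoint balls contained in $V$.

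As new cells take the images under $f^k$ of the cores constructed for $|\cdot|_k$, $1\le k\le N$. Call a true step $y\to f(y)$ *free* if neither $f(y)$ nor $Ry$ lies in $V_1\cup\dots\cup V_N$. Mirror images of free steps are free.

Every step of the modified path is free or passes through a new cell. The two exceptional passages share $a_0$ or $a_N$, so they pass through a common new cell in opposite directions. Apply Lemma 10 again, and denote the resulting path by $y_0=x,\dots,y_{j+1}=Ry_i$.

*Step 3. Realization.* Let $u,u'$ lie in the core of one of the $|\cdot|_k$-balls, with centre $o$ and radius $r$. Fix a cut-off function $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ near $[1,\infty)$. The maps
$$y\mapsto y+\tau\,\chi(|y-o|_k/r)\,(u'-u),\qquad 0\le\tau\le1,$$
are supported in the ball, and for $\tau=1$ the map takes $u$ to $u'$. Their derivatives are $O(\theta)$-close to the identity in the norm $|\cdot|_k$.

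Conjugate these maps by $f^k$. If $V$ is small enough, the results are $O(\theta)$-close to the identity in the $C^1$ metric of $M$, with an absolute constant. The supports belonging to different balls are disjoint. We choose $\theta$ so small that $f_h\in\mathcal U$ for every product $h$ of such maps, at most one for each ball.

Such a map $g=f_h$ differs from $f$ only on the sets $V_{k-1}$ and $R(V_k)$, $1\le k\le N$. On $V_{k-1}$ it equals $hf$ and has image $V_k$. It maps $R(V_k)$ onto $R(V_{k-1})$. Neither $f$ nor $g$ agrees with $R$ anywhere on these sets. Hence these sets miss $\operatorname{Fix}Rf$, and $\operatorname{Fix}Rg=\operatorname{Fix}Rf$.

Now take any path whose steps are free or pass through cells, and which passes through each cell at most once. It is an orbit segment of such a map $g$. Indeed, for a direct step $y\to y'$ we choose $h$ with $h(f(y))=y'$. For a reverse step we do the same with its mirror image, and reversibility supplies the step itself. Free steps are not affected. Letting $\tau$ go to $0$ joins $g$ to $f$ through maps of the same kind.

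*Step 4. Crossing a mirror.* Put $m=\lfloor(i+j+1)/2\rfloor$, so that $i<m\le j$. Besides $y_0,\dots,y_m$, consider the path $y'_0,\dots,y'_m$ given by
$$y'_t=y_t\quad(t\le i),\qquad y'_t=Ry_{i+j+1-t}\quad(i<t\le m).$$
Its step $y_i\to Ry_j$ is the mirror image of step $j$. Its later steps are mirror images of distinct steps strictly between $i$ and $j$. So each of the two paths passes through each cell at most once.

By Step 3 the two paths are orbit segments of maps $g$ and $g'$. These are joined, through $f$, by a continuous family $g_\tau$ of maps of the kind described there. The curve $\tau\mapsto g_\tau^m(x)$ joins $y_m$ to $y'_m$. We show that it meets $L$.

- If $i+j$ is odd, then $y'_m=Ry_m$. So the curve meets $\operatorname{Fix}R$.
- If $i+j$ is even, then $y'_m=Ry_{m+1}$. If step $m$ is free, then $y'_m=(Rf)y_m$. Otherwise $y_m\in A$ and $y'_m\in(Rf)(A)$, where $A$ is one of the sets $V_{k-1}$, $R(V_k)$. This set is connected and misses $\operatorname{Fix}Rf$, so $y_m$ and $y'_m$ lie on opposite sides of that mirror. In both cases the curve meets $\operatorname{Fix}Rf$.

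Thus $g_\tau^m(x)\in L$ for some $\tau$.

Finally, every $g_\tau$ equals $f$ outside $W$. So all the orbits of $x$ under these maps enter $W$ for the first time at the same moment. This moment is at most $i<m$, because $y_i\in W$. ∎

## 6. Proofs of Lemmas 3, 4 and 5 and of Theorem 3

### 6.1. Proof of Lemma 3

Rotating a cocycle that lacks domination is a standard device; see [15, Lemme 6.6]. It is compatible with reversibility for the following reason.

Let $\rho_t$ be the rotation by the angle $t$ in the tangent planes. Since $R$ is an orientation-reversing isometry, $DR\,\rho_{-t}\,DR=\rho_t$. Take $h$ fixing $\gamma$, with $Dh=\rho_{t/2}$ on $\gamma$. Then along $\gamma$
$$Df_h=\rho_{t/2}\,Df\,\rho_{t/2},$$
and this cocycle is conjugate to $\rho_tDf$.

There is a small $\varepsilon>0$, independent of $\gamma$, such that we can take $f_h\in\mathcal U$ for $|t|\le3\varepsilon$. The period matrix $P_t$ has determinant one. Suppose that none of these matrices is elliptic.

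Represent lines by angles modulo $\pi$, and lift the action on lines to $\mathbb R$. The lifted period map $F_t$ is strictly increasing in $t$. If $\operatorname{tr}P_t=\pm2$, a lift with a fixed point satisfies $F_t\ge\mathrm{id}$ or $F_t\le\mathrm{id}$. A small change of $t$ in the corresponding direction would then make $P_t$ elliptic. Hence $P_t$ is hyperbolic for $|t|\le2\varepsilon$.

Let $s_t(y)<u_t(y)<s_t(y)+\pi$ be continuous lifts of the stable and unstable directions of $\rho_tDf$ at $y\in\gamma$. As the attracting fixed point of $F_t$, the angle $u_t$ increases with $t$. As the repelling one, $s_t$ decreases. With suitable lifts,
$$u_t(fy)=Df\big(u_t(y)\big)+t .$$
Therefore $u_t-u_{t'}\ge t-t'$ for $t>t'$. For the intervals $I(y)=[u_{-\varepsilon}(y),u_\varepsilon(y)]$ this gives
$$I(y)\subset[s_0(y)+\varepsilon,\ s_0(y)+\pi-\varepsilon],\qquad Df\big(I(y)\big)=[u_{-\varepsilon}(fy)+\varepsilon,\ u_\varepsilon(fy)-\varepsilon].$$

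The first inclusion bounds the angle between $E^s$ and $E^u$ from below. The second relation shows that $Df$ contracts the Hilbert metrics of these intervals by a factor that depends only on $\varepsilon$. At $u_0$ these metrics are uniformly comparable with the angle metric.

So the derivative of the action of $Df^n$ on lines, taken at $E^u$, is at most $C\kappa^n$. This derivative equals $|\det Df^n|/\|Df^n|_{E^u}\|^2$. By the bound on the angles, it is uniformly comparable with $\|Df^n|_{E^s}\|/\|Df^n|_{E^u}\|$. ∎

### 6.2. Proof of Lemma 4

The first assertion is the Kupka–Smale theorem for reversible maps [22]. It also shows that, for each $n$, there is an open dense set of maps having only finitely many orbits of period at most $n$, all of them hyperbolic or elliptic and continued locally.

It is therefore enough to take one elliptic orbit $\gamma$ and a small neighbourhood of it, and to achieve two things robustly by a small perturbation. The chain class of $\gamma$ must lie in this neighbourhood, and the neighbourhood must contain further orbits of all four types.

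*Linearization.* This step works for any symmetric periodic orbit in any dimension. Use exponential charts at the points of $\gamma$. In these charts $R$ is linear. Let $\sigma_0$ be the linearization of the involution $\sigma=fR$ along $\gamma$.

The map $\psi=\frac12(\mathrm{id}+\sigma_0\sigma)$ is tangent to the identity on $\gamma$, and satisfies $\psi\sigma=\sigma_0\psi$. Cutting it off in small balls gives $h$ close to the identity with $f_h=\sigma_0R$ near $\gamma$. So we may assume that $f$ is linear near $\gamma$.

*A barrier.* At a point of $\gamma\cap L$ choose polar coordinates $(r,\varphi)$ in which the period map is a rotation and the reflection is $\varphi\mapsto-\varphi$.

Let $Y$ be a vector field supported near this point, invariant under the rotation and reversed by the reflection. Spread it along $\gamma$ by $f$. Its flow $Y^t$ commutes with $f$, and $Y^tf$ is reversible.

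First use a field equal to $\partial_\varphi$ near the origin to make the rotation rational there, of some order $k\geq3$. Then use a field supported near a smaller circle $r=r_0$, and given close to that circle by
$$\dot\varphi=\cos k\varphi,\qquad \dot r=-(r-r_0)\sin k\varphi .$$
The circle is invariant. It carries hyperbolic sinks at $\sin k\varphi=1$ and hyperbolic sources at $\sin k\varphi=-1$, and all its other points tend to the sinks.

Hence the orbit of the circle has a neighbourhood covered by basins of sinks and by backward basins of sources. This persists under perturbation. The chain class of $\gamma$ avoids that neighbourhood, so it stays inside the orbit of the disc $r<r_0$.

Near $\gamma$ an iterate of the map is still the identity. A further small perturbation turns an asymmetric orbit there into a saddle. By Lemma 3, another one turns a symmetric orbit there into an elliptic orbit. ∎

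### 6.3. Proof of Lemma 5

We use Theorem B of Pujals and Sambarino [9].

**(PS)** *Let $g$ be a $C^2$ surface diffeomorphism. Let $\Lambda\subset\Omega(g)$ be a compact invariant set with a dominated splitting, all of whose periodic points are hyperbolic saddles. Then $\Lambda$ is the union of a hyperbolic set and finitely many normally hyperbolic periodic circles carrying irrational rotations.*

Let $V$ be a finite union of closed basic discs. Let $\mathcal D_V\subset\mathcal D$ be the open set of maps $g$ for which $\Lambda_V(g)=\bigcap_n g^n(V)$ has a dominated splitting or is empty. Hyperbolicity of $K=\Lambda_V(g)\cap S(g)$ is an open condition, by upper semicontinuity. It suffices to show that this condition is dense in $\mathcal D_V$, since every dominated set of $f$ lies in some $V$ with $f\in\mathcal D_V$.

The involution $gR$ is $C^1$-conjugate to a smooth one [23]. Approximating the conjugacy by a smooth diffeomorphism shows that smooth maps are dense in $\mathcal D$.

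A symmetric periodic orbit in a dominated set has multipliers $\mu$ and $\mu^{-1}$ of different moduli, so it is a saddle. Near asymmetric orbits we can perturb freely. The usual Kupka–Smale induction on the period therefore gives a $C^2$ map $g$, close to any given element of $\mathcal D_V$, whose periodic orbits in $\Lambda_V(g)$ are all hyperbolic.

A sink, a source or an irrational normally hyperbolic circle is a chain class that is attracting or repelling, but not both. Such a class cannot be symmetric. So (PS) shows that $K\cap\Omega(g)$ is a hyperbolic set of saddle type.

Every invariant measure on $K$ thus has a negative exponent along the first bundle of the dominated splitting, and a positive exponent along the second. Hence $K$ is hyperbolic. ∎

### 6.4. Proof of Theorem 3

The statement for surfaces follows from Lemma 5. For the rest we use a result of Bonatti, Díaz and Pujals [24, Lemma 1.9 and Proposition 2.1].

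**(BDP)** *If the homoclinic class of a saddle orbit $\gamma$ has no dominated splitting, then for every $\varepsilon>0$ there are a periodic orbit $\beta$ homoclinically related to $\gamma$ and an $\varepsilon$-perturbation of $Df$ along $\beta$ whose product over the period is a homothety.*

Let $\gamma$ be symmetric. Reversibility exchanges its stable and unstable spaces, so they have the same dimension $d$. Suppose that its class has no dominated splitting, and let $U$ be a basic open set meeting the class. Fix $\varepsilon$, and take $\beta$ from (BDP). Going round $\beta$ twice if necessary, we may assume that the homothety is $cI$ with $c>0$.

*A symmetric orbit with a long block near $\beta$.* Choose transverse connections from $\gamma$ to $\beta$ and back, and a transverse homoclinic orbit of $\gamma$ through $U$. Together with $\gamma$, $\beta$ and all mirror images, they form a symmetric hyperbolic set.

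In this set take a fine pseudo-orbit that starts at a centre of symmetry of $\gamma$, goes $k$ times round $\beta$, visits $U$, and returns to a centre of symmetry of $\gamma$. Complete it by its mirror image to a periodic pseudo-orbit. By uniqueness of shadowing, it is shadowed by a symmetric hyperbolic periodic orbit $\Gamma$.

Give the stay near $\gamma$ at the first centre a length different from that of all other stays. Then the length of the pseudo-orbit is the minimal period of $\Gamma$. All parts of the construction other than the $k$ turns can be kept fixed as $k\to\infty$.

Let $y,\dots,y'$ be the block of $\Gamma$ that follows the $k$ turns, and let $A$ be the derivative along it. The block lies between two consecutive centres of symmetry. It is therefore disjoint from its mirror image, and we can perturb $Df$ freely along it.

The period matrix at $y$ is
$$\sigma A^{-1}\sigma'A .$$
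Here $\sigma$ and $\sigma'$ are the derivatives of the involutions of the form $f^aR$ that fix $y$ and $y'$ and correspond to the two adjacent centres. They are not affected by perturbations along the block, and they are bounded independently of $k$. Each exchanges the stable and unstable spaces, so each has two $d$-dimensional eigenspaces.

*Prescribing the period matrix.* Identify the tangent spaces along the block with those along $\beta$. By perturbations of size $O(\varepsilon)$ we can replace $A$ by $c^kG$, where $G$ is any product of $k$ matrices sufficiently close to the identity. For large $k$, such products cover any given compact subset of $GL^+(2d,\mathbb R)$.

The scalar $c^k$ cancels in the period matrix. We can therefore make $A^{-1}\sigma'A$ equal to any involution with two $d$-dimensional eigenspaces and norm below a bound fixed in advance. We use two choices.

- Take $A^{-1}\sigma'A=\sigma\rho$, where $\rho$ is a sum of $d$ plane rotations with distinct angles in $(0,\pi)$, reversed by $\sigma$. The period matrix is then $\rho$, so $\Gamma$ becomes elliptic.
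- Take $A^{-1}\sigma'A=\sigma$. The period matrix is then the identity. After the linearization of Section 6.2, the period map is the identity near $\Gamma$. A small perturbation turns a nearby asymmetric orbit into a sink, and its mirror image into a source.

All these orbits meet $U$ and persist. Since $\varepsilon$ is arbitrary, the Baire principle shows that a generic $f$ itself has sinks, sources and elliptic orbits meeting $U$. ∎

## References

[1] S. V. Gonchenko, L. P. Shilnikov, D. V. Turaev, On Newhouse domains of two-dimensional diffeomorphisms which are close to a diffeomorphism with a structurally unstable heteroclinic cycle, *Proc. Steklov Inst. Math.* 216 (1997).

[2] J. S. W. Lamb, O. V. Stenkin, Newhouse regions for reversible systems with infinitely many stable, unstable and elliptic periodic orbits, *Nonlinearity* 17 (2004).

[3] A. Delshams, S. V. Gonchenko, V. S. Gonchenko, J. T. Lázaro, O. Sten'kin, Abundance of attracting, repelling and elliptic periodic orbits in two-dimensional reversible maps, *Nonlinearity* 26 (2013); arXiv:1201.5357.

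[4] A. Delshams, M. S. Gonchenko, S. V. Gonchenko, J. T. Lázaro, Mixed dynamics of 2-dimensional reversible maps with a symmetric couple of quadratic homoclinic tangencies, arXiv:1412.1128.

[5] S. V. Gonchenko, J. S. W. Lamb, I. Rios, D. Turaev, Attractors and repellers near generic elliptic points of reversible maps, *Dokl. Math.* 89 (2014).

[6] S. V. Gonchenko, D. Turaev, On three types of dynamics, and the notion of attractor, *Proc. Steklov Inst. Math.* 297 (2017).

[7] A. S. Gonchenko, S. V. Gonchenko, A. O. Kazakov, D. V. Turaev, On the phenomenon of mixed dynamics in Pikovsky–Topaj system of coupled rotators, *Physica D* 350 (2017).

[8] R. Mañé, An ergodic closing lemma, *Ann. of Math.* 116 (1982).

[9] E. R. Pujals, M. Sambarino, Homoclinic tangencies and hyperbolicity for surface diffeomorphisms, *Ann. of Math.* 151 (2000).

[10] S. Newhouse, Quasi-elliptic periodic points in conservative dynamical systems, *Amer. J. Math.* 99 (1977).

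[11] M. Bessa, M. Carvalho, A. Rodrigues, Generic area-preserving reversible diffeomorphisms, arXiv:1402.0070.

[12] M. Bessa, A. Rodrigues, A dichotomy in area-preserving reversible maps, arXiv:1403.3572.

[13] C. Pugh, The closing lemma, *Amer. J. Math.* 89 (1967).

[14] S. Hayashi, Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows, *Ann. of Math.* 145 (1997).

[15] C. Bonatti, S. Crovisier, Récurrence et généricité, *Invent. Math.* 158 (2004).

[16] J. Kang, On reversible maps and symmetric periodic points, arXiv:1410.3997.

[17] K. Grove, H. Karcher, How to conjugate $C^1$-close group actions, *Math. Z.* 132 (1973).

[18] J. Franks, Necessary conditions for stability of diffeomorphisms, *Trans. Amer. Math. Soc.* 158 (1971).

[19] M.-C. Arnaud, C. Bonatti, S. Crovisier, Dynamiques symplectiques génériques, *Ergodic Theory Dynam. Systems* 25 (2005).

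[20] S. Crovisier, Perturbation de la dynamique de difféomorphismes en topologie $C^1$, *Astérisque* 354 (2013); numbering as in arXiv:0912.2896.

[21] K. Shinohara, Research announcement: Smale's density conjecture for closed surfaces, arXiv:2612.38885.

[22] R. L. Devaney, Reversible diffeomorphisms and flows, *Trans. Amer. Math. Soc.* 218 (1976).

[23] R. S. Palais, $C^1$ actions of compact Lie groups on compact manifolds are $C^1$-equivalent to $C^\infty$ actions, *Amer. J. Math.* 92 (1970).

[24] C. Bonatti, L. J. Díaz, E. R. Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources, *Ann. of Math.* 158 (2003).
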